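\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[On the Order of the Phase Transition]{On the Order of the Phase Transition in One-Dimensional Ferromagnets}
\author{Claude}
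\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the spontaneous magnetization of a ferromagnetic Ising chain at its critical temperature. Let $f$ be the potential on the full shift defined by the couplings $J(n)$, and let $2\lambda$ be the lower limit of $(\var_1f+\dots+\var_Nf)/\log N$. When $\lambda>0$ we prove that
\[
m(\beta_c)^2=\frac{1}{2\beta_c\lambda}
\]
for every nonincreasing $J$, for every $J$ bounded below by a multiple of $n^{-2}$, and for a larger class containing both. The transition is therefore discontinuous if $\lambda$ is finite and continuous if $\lambda$ is infinite. With a nonzero right-hand side, the identity was known only when $n^2J(n)$ converges. For arbitrary summable couplings we prove that $2\beta\lambda m(\beta)^2\ge1$ throughout the ordered phase, and that the constant cannot be improved for any choice of the tail. As an application we describe the equilibrium states at the critical point and the possible dimensions of the space of harmonic functions of the transfer operator. The proofs rest on a correlation inequality of Lebowitz and need neither contours nor reflection positivity.
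\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the way in which a one-dimensional ferromagnet acquires a second equilibrium state. Our main result expresses the magnetization at the critical temperature through a single number, the logarithmic growth rate of the sums of variations of the potential. In particular, this number decides whether the two phases separate continuously or with a jump.

Potentials with summable variations have one equilibrium state, by the Ruelle--Perron--Frobenius theory \cite{Ruelle}. Dyson \cite{Dyson69} showed that uniqueness can fail for ferromagnets with slowly decaying monotone couplings, and such potentials have since been the basic test for any theory of transfer operators in low regularity. Cioletti, Melo, Ruviaro and Silva \cite{CMRS} proved that a multidimensional space of harmonic functions signals a phase transition. They asked what the dimension of this space says about the physics of the model, and they pointed out that, on finite alphabets, the existence of a transition is a matter of balance between energy and entropy.

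In its sharpest form this balance goes back to Thouless \cite{Thouless}. Reversing a domain of length about $N$ in a phase of magnetization $m$ costs $4\beta m^2H(N)$, where $H(N)$ is the total coupling across one of its walls. The freedom to place the two walls is worth $2\log N$. One expects order to persist as long as the first quantity beats the second at all large scales, and to disappear exactly when they break even. We prove the necessity of this balance for all ferromagnetic chains. We prove the exact break-even at the critical point for a class that includes all chains with monotone couplings.

\subsection{Notation and Statements of the Main Results}

Let $\N=\{1,2,\dots\}$. An \emph{interaction} is a function $J:\N\to[0,\infty)$ with $|J|\equiv\sum_nJ(n)<\infty$. It defines a continuous potential on $X=\{-1,1\}^{\N}$,
\[
f(x)=\sum_{n\ge1}J(n)\,x_1x_{n+1},
\]
and an Ising model on $\Z$ with formal Gibbs weight $\exp\big(\beta\sum_{i<j}J(j-i)x_ix_j\big)$. The equilibrium states of $\beta f$ are the one-sided marginals of the translation-invariant Gibbs measures of this model \cite{Georgii}. We denote the spontaneous magnetization by $m(\beta)$ and set $\beta_c=\inf\{\beta:m(\beta)>0\}$. The function $m$ is right-continuous, so the transition is continuous precisely when $m(\beta_c)=0$.

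For real $\ell>0$ define
\[
H_J(\ell)\equiv\sum_{n\ge1}\min\{n,\ell\}J(n),
\qquad
\lambda=\lambda(J)\equiv\liminf_{\ell\to\infty}\frac{H_J(\ell)}{\log\ell}\in[0,\infty].
\]
The $k$-th variation of $f$ is $\var_kf=2\sum_{n\ge k}J(n)$, and so
\[
2H_J(N)=\var_1f+\dots+\var_Nf .
\]

Our first result needs no hypothesis on $J$.

\begin{reptheorem}{th-thouless}
For every interaction and every $\beta>0$, either $m(\beta)=0$ or $2\beta\lambda\,m(\beta)^2\ge1$.
\end{reptheorem}

To obtain equality at $\beta_c$, some aperiodicity is needed. An interaction supported on the even integers splits the chain into two independent copies, and then the product above is at least $2$. We use the following condition.

\begin{definition}\label{def-diffuse}
An interaction $J$ is \emph{diffuse} if there is $c>0$ such that, for every large integer $L$, some interaction $D\le J$ satisfies
\[
|D|\ge c\min\Big\{\frac1L,\sum_{n\ge L}J(n)\Big\}
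\]
and
\[
\sum_{n\ge1}\min\{D(n),D(n+j)\}\ge c|D|\qquad\text{for all }1\le j\le L/4.
\]
\end{definition}

Every eventually nonincreasing interaction is diffuse. So is every interaction comparable to such a one, and every interaction with $\liminf n^2J(n)>0$, however irregular it may otherwise be (Lemma \ref{lem-examples}). The main result of the paper is the following.

\begin{reptheorem}{th-main}
Let $J$ be diffuse and $\lambda>0$. Then $0<\beta_c<\infty$ and
\[
m(\beta_c)=\frac{1}{\sqrt{2\beta_c\lambda}},
\]
where the right-hand side is zero if $\lambda=\infty$.
\end{reptheorem}

For monotone couplings, the setting of Dyson's paper, this gives a complete classification. There is no transition if $\lambda=0$, a discontinuous one with an explicit jump if $0<\lambda<\infty$, and a continuous one if $\lambda=\infty$.

Our third result again holds for all interactions. It shows that the constant in Theorem \ref{th-thouless} is the right one for every tail. Here $\delta_n$ denotes the interaction equal to one at $n$ and zero elsewhere.

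\begin{reptheorem}{th-sharp}
Let $J$ be any interaction and $\beta>0$. The interaction $J+b\delta_1$ has positive spontaneous magnetization at $\beta$ for some $b\ge0$ if and only if $2\beta\lambda>1$. Hence its critical point decreases to $1/(2\lambda)$ as $b\to\infty$.
\end{reptheorem}

In Corollary \ref{cor-harmonic} we return to the transfer operator. For diffuse interactions, the space of harmonic functions of a symmetric conformal measure at $\beta_c$ has dimension at most one if $\lambda=\infty$, and dimension zero or two if $0<\lambda<\infty$.

\subsection{Earlier Results on the Critical Point}

For inverse-square couplings, the existence of a transition is due to Fr\"ohlich and Spencer \cite{FS}. Simon and Sokal \cite{SS} made Thouless' argument rigorous under an assumption on the decay of correlations. Aizenman, Chayes, Chayes and Newman \cite{ACCN} proved the inequality of Theorem \ref{th-thouless} with $\limsup n^2J(n)$ in the place of $\lambda$. The inverse-square case of Theorem \ref{th-sharp} is due to Newman and Schulman \cite{NS} for percolation and to Imbrie and Newman \cite{IN} for the Ising model. Imbrie and Newman also asked whether the inequality is saturated at $\beta_c$. Bhattacharya \cite{Bh} recently proved that it is when $n^2J(n)$ has a finite positive limit.

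Continuity of the transition is known for the couplings $n^{-\alpha}$, $1<\alpha<2$, from the work of Berger \cite{Berger} and of Aizenman, Duminil-Copin and Sidoravicius \cite{ADS}. The method of \cite{ADS} needs an infrared bound and the transience of the random walk with steps $J$. It does not reach couplings such as $n^{-2}\log\log n$.

For general couplings, the uniqueness criterion of Berbee \cite{Berbee} excludes a transition when $\lambda=0$. Wang, Li, Chen and Yao \cite{WLCY}, using a percolation theorem of Hartarsky, Severo and Teixeira \cite{HST}, recently proved the converse: $\beta_c<\infty$ whenever $\lambda>0$. They also proved the inequality of Theorem \ref{th-thouless} with
\[
\lambda_+\equiv\limsup_{\ell\to\infty}H_J(\ell)/\log\ell
\]
in the place of $\lambda$. They left open whether their bound is saturated, and what the nature of the transition is when $\lambda_+=\infty$. Theorem \ref{th-main} answers both questions for diffuse interactions. The bound is saturated if and only if $\lambda_+=\lambda$, and the order of the transition depends on $\lambda$ alone.

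Our method is different from those of \cite{Bh,WLCY}, and we do not use their theorems. We combine two implications, both derived from an inequality of Lebowitz \cite{Leb}.
\begin{itemize}
\item[\textit{i)}] If spins are correlated up to distance $\ell$, then adding an interaction $K'$ multiplies the response to a small field by a factor exponential in $H_{K'}(\ell)$.
\item[\textit{ii)}] If a field $h$ magnetizes the chain then, after a slight increase of the couplings, spins are correlated up to a distance of order $1/h$.
\end{itemize}
Alternating the two gives an ordering criterion with the sharp constant.

Some ingredients have precedents. Lebowitz \cite{Leb} used his inequality to control all even correlations by the energy, and Lebowitz and Pfister \cite{LP} used it to bound the derivative of the surface tension. Spending a summable amount of coupling along a sequence of scales is the familiar sprinkling technique of percolation theory. The use of the Lee--Yang theorem in Lemma \ref{lem-removal} is taken from \cite{Bh}, where scales are also selected through running minima.

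\subsection{Organization of the Paper}
Section \ref{sec-main} contains the proofs of Theorems \ref{th-thouless} and \ref{th-main}. In Section \ref{sec-app} we prove Theorem \ref{th-sharp}, discuss harmonic functions and give examples. Section \ref{sec-remarks} describes what remains open. The appendix collects four technical lemmas.

\section{The Magnetization at the Critical Point}\label{sec-main}

In this section the inverse temperature is usually absorbed in the interaction. For an interaction $K$, a field $h\ge0$ and a finite interval $V\subset\Z$, let $\langle\cdot\rangle_{V,K,h}$ be the expectation on $\{-1,1\}^V$ with weight
\[
\exp\Big(\sum_{i<j}K(j-i)x_ix_j+h\sum_ix_i\Big).
\]
We write $\langle F;G\rangle=\langle FG\rangle-\langle F\rangle\langle G\rangle$. The following facts are classical; see \cite{Ellis}.

By the Griffiths inequalities, expectations of products of spins are nonnegative and increase with $V$, $K$ and $h$, and the covariance of two such products is nonnegative. The limit $\langle\cdot\rangle_{K,h}$ as $V\uparrow\Z$ therefore exists and is translation invariant. Put
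\[
M(K,h)\equiv\langle x_0\rangle_{K,h},\qquad M(K)\equiv\lim_{h\downarrow0}M(K,h).
\]
We call $K$ \emph{ordered} if $M(K)>0$. The GHS inequality gives
\begin{equation}\label{eq-ghs}
\sum_{j\in\Z}\langle x_0;x_j\rangle_{K,h}\le 1/h\qquad(h>0).
\end{equation}
The number $M(K)$ is the mean spin in the plus state at zero field, which is a translation-invariant mixing Gibbs measure, and $M(K)<1$. Finally, $m(\beta)=M(\beta J)$ is nondecreasing, is right-continuous and vanishes for small $\beta$.

\subsection{The Thouless Inequality}

The proof below is the interval-reversal argument of \cite{Thouless,SS}. We locate the walls by means of the pointwise ergodic theorem, which removes the need for any rate of decay of correlations.

\begin{theorem}\label{th-thouless}
For every interaction and every $\beta>0$, either $m(\beta)=0$ or $2\beta\lambda\,m(\beta)^2\ge1$.
\end{theorem}

\begin{proof}
We may take $\beta=1$. Let $\mu$ be the plus state and assume $m\equiv\mu(x_0)>0$. Fix $\delta\in(0,1/4)$. For $u\in\Z$ and $q\in\N$, let $A_u$ be the event that
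\[
x_u+\dots+x_{u+k-1}>0\quad\text{and}\quad x_{u-k}+\dots+x_{u-1}>0\qquad\text{for all }k\ge q.
\]
By the ergodic theorem we can fix $q$ so that $\mu(A_u)\ge1-\delta$.

Consider the $N^2$ intervals $I=[u,v)$ with $u\in\{0,-q,\dots,-(N-1)q\}$ and $v\in\{q,2q,\dots,Nq\}$. Put $A_I=A_u\cap A_v$, and let $B_I$ be the image of $A_I$ under the reversal of all spins in $I$.

The events $B_I$ are pairwise disjoint. Indeed, let $I'=[u',v')$ with $u<u'$. The block $[u,u')$ has length at least $q$, lies inside $I$ and lies outside $I'$. The sum of its spins is thus negative on $B_I$, because of $A_u$, and positive on $B_{I'}$, because of $A_{u'}$. If $v\ne v'$ the same argument applies to the block between $v$ and $v'$.

Let $W_I=\sum_{i\in I,\,j\notin I}J(|i-j|)x_ix_j$ and $H=H_J(2Nq)$. Exactly $2\min\{n,|I|\}$ pairs in this sum are at distance $n$, so $|W_I|\le2H$. Since $\mu(x_0x_n)\to m^2$, there is $C$, independent of $N$ and $I$, such that $\mu(W_I)\le2(m^2+\delta)H+C$. Conditioning on $A_I$ changes the mean of $W_I$ by at most $2\|W_I\|_\infty\,\mu(A_I^c)\le8\delta H$. The DLR equations and Jensen's inequality now give
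\[
\mu(B_I)=\mu\big(\one_{A_I}e^{-2W_I}\big)\ge(1-2\delta)\exp\big(-4(m^2+5\delta)H-2C\big).
\]
These $N^2$ probabilities add up to at most one. Hence
\[
4(m^2+5\delta)H_J(2Nq)\ge2\log N-O(1)\qquad\text{as }N\to\infty.
\]
As $H_J$ is nondecreasing, $2(m^2+5\delta)\lambda\ge1$. Let $\delta\to0$.
\end{proof}

\subsection{Coherence and Magnetization}

We now prove the two implications announced in the introduction. Both use Lebowitz's inequality, which is recalled in Lemma \ref{lem-lebowitz}.

\begin{definition}
Let $a,\ell>0$. An interaction $K$ is \emph{$(a,\ell)$-coherent} if $\langle x_0x_j\rangle_{K,0}\ge a$ for all $|j|\le\ell$. For $h>0$ we put
\[
Q_a(K,h)\equiv\frac{M(K,h)^2}{a-M(K,h)^2}\quad\text{if }M(K,h)^2<a,
\]
and $Q_a(K,h)\equiv\infty$ otherwise.
\end{definition}

Increasing $K$ preserves coherence and does not decrease $Q_a$.

\begin{lemma}\label{lem-growth}
Let $K$ be $(a,\ell)$-coherent and $h>0$. Then, for every interaction $K'$,
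\[
Q_a(K,h)\ge a\ell^2h^2
\qquad\text{and}\qquad
Q_a(K+K',h)\ge e^{4aH_{K'}(\ell)}\,Q_a(K,h).
\]
\end{lemma}

\begin{proof}
Consider a model with interaction at least $K$ and a positive field. Write $M$ for its magnetization and $G(j)=\langle x_0;x_j\rangle$. The interval $[-\ell,\ell]$ contains at least $\ell$ integers, and at each of them
\begin{equation}\label{eq-plateau}
G(j)\ge a-M^2 .
\end{equation}

For the first inequality we may assume $M(K,h)^2<a$. In finite volume $\partial_h\langle x_0\rangle=\sum_j\langle x_0;x_j\rangle$, a sum of nonnegative terms. Integrate in $h$ and let $V\uparrow\Z$. By Fatou's lemma and \eqref{eq-plateau}, the nondecreasing function $M(K,\cdot)$ satisfies $M'\ge\ell(a-M^2)$ almost everywhere on $(0,h)$. A nondecreasing function grows at least by the integral of its derivative. Applying this to $\operatorname{artanh}(M/\sqrt a)$, we get $M(K,h)\ge\sqrt a\tanh(\sqrt a\,\ell h)$. Thus $Q_a(K,h)\ge\sinh^2(\sqrt a\,\ell h)\ge a\ell^2h^2$.

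For the second inequality let $M_s=M(K+sK',h)$, $0\le s\le1$. We may assume $M_1^2<a$. In finite volume, apply Lemma \ref{lem-lebowitz} with $A=\{i\}$ and $B=\{j\}$ to two systems that differ only by an extra field $\varepsilon>0$ at the origin. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives
\[
\langle x_0;x_ix_j\rangle\ge\big|\langle x_j\rangle\langle x_0;x_i\rangle-\langle x_i\rangle\langle x_0;x_j\rangle\big| .
\]
The derivative of $\langle x_0\rangle$ in $s$ is the sum of $K'(j-i)\langle x_0;x_ix_j\rangle$ over $i<j$ in $V$. Integrate in $s$, let $V\uparrow\Z$, and use Fatou's lemma and translation invariance. For almost every $s$ we obtain
\[
\frac{dM_s}{ds}\ge M_s\sum_{n\ge1}K'(n)\sum_{i\in\Z}|G_s(i+n)-G_s(i)| .
\]
The interval $[-\ell,\ell]$ meets at least $\min\{n,\ell\}$ residue classes modulo $n$. Along each of them $G_s$ reaches the value $a-M_s^2$ by \eqref{eq-plateau}, and tends to zero in both directions by \eqref{eq-ghs}. The inner sum is therefore at least $2\min\{n,\ell\}(a-M_s^2)$, and
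\[
\frac{dM_s}{ds}\ge2H_{K'}(\ell)\,M_s(a-M_s^2).
\]
This says that the nondecreasing function $\log\big(M_s^2/(a-M_s^2)\big)$ has derivative at least $4aH_{K'}(\ell)$ almost everywhere. Integration over $[0,1]$ finishes the proof.
\end{proof}

\begin{definition}
A \emph{length function} is a bounded, even, subadditive function $\rho:\Z\to[0,\infty)$ with $\rho(0)=0$. An interaction $D$ \emph{controls distances with constants} $(L,w)$ if every length function satisfies
\[
\rho(j)\le\frac{L+|j|}{w}\sum_{n\ge1}D(n)\rho(n)\qquad\text{for all }j\in\Z.
\]
\end{definition}

For example, $\delta_1$ controls distances with constants $(L,1)$ for every $L$. If $D$ has constants $(L,w)$ and $t>0$, then $tD$ has constants $(L,tw)$.

\begin{lemma}\label{lem-coherence}
Let $D$ control distances with constants $(L,w)$. Suppose that $h>0$, $\ell\ge L$ and $M(K,h)^2\ge b>0$. Then, for all $|j|\le\ell$,
\[
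\langle x_0x_j\rangle_{K+D,0}\ge b-\frac{2h\ell}{wb}.
\]
\end{lemma}

\begin{proof}
For $0\le s\le1$ put
\[
\Delta_s(n)=\langle x_0x_n\rangle_{K+sD,h}-\langle x_0x_n\rangle_{K+sD,0}\ge0.
\]
Let $Z_V$ denote the partition function. The quantity
\[
|V|^{-1}\log\big(Z_V(K+sD,h)/Z_V(K+sD,0)\big)
\]
lies in $[0,h]$. By the monotonicity of correlations in the volume, its derivative in $s$ converges boundedly to $\sum_nD(n)\Delta_s(n)$ as $|V|\to\infty$. The integral of this sum over $[0,1]$ is thus at most $h$, and we can fix $s$ with
\begin{equation}\label{eq-energy}
\sum_nD(n)\Delta_s(n)\le h .
\end{equation}

For this $s$, let $g_h$ and $g_0$ be the two-point functions of $K+sD$ with field $h$ and $0$. Put $M=M(K+sD,h)$, so that $g_h\ge M^2\ge b$. The ratio $\psi=g_0/g_h$ takes values in $[0,1]$ and $\psi(0)=1$. Hence
\[
\rho(n)\equiv\sup_{j\in\Z}|\psi(j+n)-\psi(j)|
\]
is a length function, and $\psi\ge1-\rho$. Apply Lemma \ref{lem-lebowitz} to the products $x_0x_j$ and $x_0x_{j+n}$, and pass to infinite volume. This gives
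\[
\Delta_s(n)\ge g_h(j)\,g_h(j+n)\,|\psi(j+n)-\psi(j)|,
\]
so $\rho(n)\le\Delta_s(n)/M^4$. By \eqref{eq-energy} and the hypothesis on $D$, we have $\rho(j)\le2h\ell/(wM^4)$ for $|j|\le\ell$. For these $j$,
\[
g_0(j)\ge M^2\psi(j)\ge M^2-\frac{2h\ell}{wM^2}\ge b-\frac{2h\ell}{wb}.
\]
Raising $s$ to $1$ can only increase the left-hand side.
\end{proof}

\subsection{An Ordering Criterion}

The next proposition is the core of the paper. Its hypothesis on $K$ involves one positive field only, and the constant $u$ does not depend on the scale $L$.

\begin{proposition}\label{prop-criterion}
Let $\theta\in(0,1)$ and $\Lambda,w>0$ satisfy $2\theta^2\Lambda>1$. There is $u=u(\theta,\Lambda,w)>0$ with the following property. Suppose that $L\ge1$ and that $K$, $D$, $R$ are interactions such that
\begin{itemize}
\item[(a)] $M(K,u/L)\ge\theta$;
\item[(b)] $D$ controls distances with constants $(L,w)$;
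\item[(c)] $H_R(\ell)\ge\Lambda\log(\ell/L)$ for all $\ell>0$.
\end{itemize}
Then $K+D+R$ is ordered.
\end{proposition}

\begin{proof}
Choose $\kappa\in(0,1)$ so small that
\[
a\equiv\theta^2-3\kappa>0\qquad\text{and}\qquad\gamma\equiv2a(1-\kappa)\Lambda>1 .
\]
Fix $\tau\in(1,\gamma)$ and put $\varepsilon_k=\kappa2^{-k}$ for $k\ge1$. Since $\tau^k\ge(\tau-1)k$, we can choose $Y>0$, depending only on $\theta,\Lambda,w$, such that
\begin{equation}\label{eq-Y}
a^3w^2\,4^{-k-2}\,\varepsilon_k^{2+2\gamma}\exp\big(2(\gamma-\tau)Y\tau^k\big)\ge1/\varepsilon_k\qquad\text{for all }k\ge1 .
\end{equation}
We take $u=\kappa w\theta^2e^{-Y\tau}/4$.

Define the scales $L_0=0$ and $L_k=L\exp(Y\tau^k)$ for $k\ge1$. Define the levels $a_1=\theta^2-\kappa$ and $a_{k+1}=a_k-2\varepsilon_k$, so that $a_k\ge a$ for all $k$. Split $R$ into the pieces
\[
R_k(n)=(1-\kappa)R(n)\one\{L_{k-1}<n\le L_k\}+\varepsilon_kR(n),\qquad k\ge1,
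\]
whose sum is $R$. Finally let
\[
K_1=K+D/2,\qquad K_{k+1}=K_k+R_k+2^{-k-1}D .
\]
Every $K_k$ is bounded by $K+D+R$. We claim that $K_k$ is $(a_k,L_k)$-coherent for all $k\ge1$.

For $k=1$, apply Lemma \ref{lem-coherence} to $K$ and $D/2$, with $h=u/L$, $b=\theta^2$ and $\ell=L_1$. The error term is $4ue^{Y\tau}/(w\theta^2)=\kappa$, as required.

Assume the claim for all indices up to $k$. Then $K_j$ is $(a_k,L_j)$-coherent for each $j\le k$. Put
\[
h=\frac{aw\,\varepsilon_k2^{-k-2}}{L_{k+1}},\qquad S=\sum_{j=1}^kH_{R_j}(L_j).
\]
Apply the first inequality of Lemma \ref{lem-growth} to $K_1$, and the second one successively to the pairs $(K_j,R_j)$. Since $K_{j+1}\ge K_j+R_j$, we obtain
\begin{equation}\label{eq-Q}
Q_{a_k}(K_k+R_k,h)\ge a(Lh)^2e^{4aS}.
\end{equation}
Each $n\le L_k$ contributes at least $(1-\kappa)nR(n)$ to $S$, and each $n>L_k$ contributes at least $\varepsilon_kL_kR(n)$. Hence, by (c),
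\[
S\ge(1-\kappa)H_R(\varepsilon_kL_k)\ge(1-\kappa)\Lambda\,(Y\tau^k+\log\varepsilon_k).
\]
Thus $e^{4aS}\ge\varepsilon_k^{2\gamma}\exp(2\gamma Y\tau^k)$, and the right-hand side of \eqref{eq-Q} is at least the left-hand side of \eqref{eq-Y}. So $Q_{a_k}(K_k+R_k,h)\ge1/\varepsilon_k$, which implies
\[
M(K_k+R_k,h)^2\ge b\equiv a_k-\varepsilon_k\ge a .
\]
Now apply Lemma \ref{lem-coherence} to $K_k+R_k$ and $2^{-k-1}D$, with $\ell=L_{k+1}$. The error term is
\[
\frac{2hL_{k+1}}{2^{-k-1}wb}=\frac{a\varepsilon_k}{b}\le\varepsilon_k .
\]
Therefore $K_{k+1}$ is $(a_{k+1},L_{k+1})$-coherent, and the claim follows.

We conclude that $K+D+R$ is $(a,\ell)$-coherent for every $\ell$. The first inequality of Lemma \ref{lem-growth} then gives $M(K+D+R,h)^2\ge a$ for every $h>0$.
\end{proof}

As a first consequence we obtain a new proof of the existence theorem of Wang, Li, Chen and Yao.

\begin{corollary}[\cite{WLCY}]\label{cor-existence}
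If $\lambda(J)>0$, then $\beta_c<\infty$.
\end{corollary}

\begin{proof}
If the support of $J$ has greatest common divisor $d$, the chain splits into $d$ copies of the chain with interaction $n\mapsto J(dn)$, whose growth rate is $\lambda/d$. So we may assume $d=1$. Write $1=\sum_ic_in_i$, a finite sum with nonzero integers $c_i$ and distinct $n_i$ in the support of $J$. Every length function satisfies $\rho(j)\le|j|\sum_i|c_i|\rho(n_i)$. Hence $D=J$ satisfies (b) for every $L$, with $w=\min_iJ(n_i)/|c_i|$.

Take $\theta^2=1/2$, $\Lambda=2$, and $R=\beta_1J$ with $\beta_1\lambda>2$. Then (c) holds for some $L\ge1$. For $n\in\N$ and $h>0$, the solution of the nearest-neighbor chain gives
\begin{equation}\label{eq-nn}
M(b\delta_n,h)=\frac{\sinh h}{\sqrt{\sinh^2h+e^{-4b}}}\longrightarrow1\qquad(b\to\infty).
\end{equation}
So (a) holds for $K=\beta_2J$ with $\beta_2$ large, and $(1+\beta_1+\beta_2)J$ is ordered.
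\end{proof}

\subsection{The Size of the Jump}

It remains to show that an ordered interaction with $2\lambda M^2>1$ is not critical. We shall take out of it two parts $D$ and $R$ of mass $O(1/L)$, together with a small multiple of the whole interaction. What is left still satisfies hypothesis (a), and putting back only a fraction of $D$ and $R$ restores order.

\begin{theorem}\label{th-main}
Let $J$ be diffuse and $\lambda>0$. Then $0<\beta_c<\infty$ and
\[
m(\beta_c)=\frac{1}{\sqrt{2\beta_c\lambda}},
\]
where the right-hand side is zero if $\lambda=\infty$.
\end{theorem}

\begin{proof}
We have $0<\beta_c<\infty$ by Corollary \ref{cor-existence}. If $\lambda<\infty$, Theorem \ref{th-thouless} and the right-continuity of $m$ give $2\beta_c\lambda\,m(\beta_c)^2\ge1$.

Positive multiples of a diffuse interaction are diffuse, and $\lambda(\beta J)=\beta\lambda(J)$. It is therefore enough to prove the following statement, which covers the case $\lambda=\infty$ as well.
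\begin{quote}
\emph{If $J$ is diffuse and ordered, and $2\lambda(J)M(J)^2>1$, then $(1-\eta)J$ is ordered for some $\eta>0$.}
\end{quote}
Choose $0<\theta<M(J)$, $0<\Lambda<\lambda(J)$ and $\kappa\in(0,1/2)$ with
\[
2\theta^2(1-2\kappa)\Lambda>1 .
\]
By Lemma \ref{lem-scale}, there are arbitrarily large integers $L$ for which some interaction $R\le J$ satisfies
\begin{equation}\label{eq-R}
|R|\le\frac{2\Lambda}{L},\qquad\sum_{n\ge L}J(n)\ge\frac{\Lambda}{L},\qquad H_R(\ell)\ge\Lambda\log\frac{\ell}{L}\quad\text{for all }\ell>0 .
\end{equation}
We only consider such $L$.

Let $c$ and $D$ be as in Definition \ref{def-diffuse}, and put $c_1=c\min\{1,\Lambda\}$. By \eqref{eq-R}, $|D|\ge c_1/L$. After multiplying $D$ by a constant not exceeding one, we may assume $|D|=c_1/L$. Let $\rho$ be a length function and $1\le j\le L/4$. Since $\rho(j)\le\rho(n)+\rho(n+j)$ for every $n$,
\[
c|D|\,\rho(j)\le\sum_n\min\{D(n),D(n+j)\}\big(\rho(n)+\rho(n+j)\big)\le2\sum_nD(n)\rho(n).
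\]
For $L\ge4$, any integer $j$ is a sum of at most $1+8|j|/L$ integers of modulus at most $L/4$. Hence $D$ controls distances with constants $(L,cc_1/16)$. Let
\[
u=u\big(\theta,\,(1-2\kappa)\Lambda,\,\kappa cc_1/16\big)
\]
be the constant of Proposition \ref{prop-criterion}. It does not depend on $L$.

Put $\eta=1/L$ and
\[
K=\max\big\{(1-\eta)(J-R)-D,\ 0\big\}.
\]
Then $K\le J$ and $|J-K|\le|R|+\eta|J|+|D|\le C/L$, where $C=2\Lambda+|J|+c_1$. By Lemma \ref{lem-removal}, $M(K,u/L)\to M(J)$ as $L\to\infty$. Fix $L$ so large that $M(K,u/L)\ge\theta$ and $\eta\le\kappa$. Proposition \ref{prop-criterion} shows that
\[
J'\equiv K+\kappa D+(1-2\kappa)R
\]
is ordered.

We check that $J'\le(1-\eta)J$. At a point where $K>0$,
\[
J'\le(1-\eta)(J-R)+(1-2\kappa)R\le(1-\eta)J .
\]
At a point where $K=0$, the bounds $D\le J$ and $R\le J$ give $J'\le(1-\kappa)J\le(1-\eta)J$. By the Griffiths inequalities $(1-\eta)J$ is ordered.
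\end{proof}

\section{Applications and Examples}\label{sec-app}

\subsection{The Sharp Constant for Arbitrary Couplings}

Uniqueness criteria of Berbee's type \cite{Berbee} are expressed through the divergence of series such as
\[
\sum_N\exp\big(-\beta(\var_1f+\dots+\var_Nf)\big).
\]
This series diverges when $2\beta\lambda<1$ and converges when $2\beta\lambda>1$. The next theorem shows that, for every ferromagnet, no criterion depending only on the tail of $J$ can give uniqueness beyond this threshold.

\begin{theorem}\label{th-sharp}
Let $J$ be any interaction and $\beta>0$. The interaction $J+b\delta_1$ has positive spontaneous magnetization at $\beta$ for some $b\ge0$ if and only if $2\beta\lambda>1$. Hence its critical point decreases to $1/(2\lambda)$ as $b\to\infty$.
\end{theorem}

\begin{proof}
Adding $b\delta_1$ does not change $\lambda$, and the magnetization is always smaller than one. So the condition is necessary by Theorem \ref{th-thouless}.

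Conversely, choose $\Lambda<\beta\lambda$ and $\theta<1$ with $2\theta^2\Lambda>1$. In Proposition \ref{prop-criterion} take $R=\beta J$, which satisfies (c) for some $L\ge1$. Take $D=\delta_1$, which satisfies (b) with $w=1$. By \eqref{eq-nn}, a large multiple $K$ of $\delta_1$ satisfies (a).
\end{proof}

\subsection{Equilibrium States and Harmonic Functions}

Consider the transfer operator
\[
\mathcal{L}\varphi(x)=\frac12\sum_{a=\pm1}e^{\beta f(ax)}\varphi(ax)
\]
on $C(X)$, with spectral radius $r$. A probability measure $\nu$ is \emph{conformal} if $\mathcal{L}^*\nu=r\nu$. In that case $\mathcal{L}$ extends to $L^1(\nu)$, and the solutions of $\mathcal{L}\varphi=r\varphi$ in this space are the \emph{harmonic functions} of \cite{CMRS}. We denote their space by $\mathcal{H}(\nu)$. Since $f$ is even, averaging a conformal measure with its image under $x\mapsto-x$ gives a symmetric conformal measure.

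We use two known results. First, a probability density with respect to $\nu$ is harmonic if and only if it defines a shift-invariant measure, and that measure is then an equilibrium state \cite[Proposition 3.1]{EFMV}. Second, if the support of $J$ generates $\Z$, every translation-invariant Gibbs measure is a convex combination of the plus and minus states $\mu^+$ and $\mu^-$ \cite{Raoufi}.

\begin{corollary}\label{cor-harmonic}
Let $J$ be diffuse with $\lambda>0$, and let $\nu$ be a symmetric conformal measure for $\beta_cf$.
\begin{enumerate}
\item If $\lambda=\infty$, then $\beta_cf$ has a unique equilibrium state and $\dim\mathcal{H}(\nu)\le1$.
\item If $\lambda<\infty$, then $\beta_cf$ has exactly two ergodic equilibrium states, with mean spins $\pm(2\beta_c\lambda)^{-1/2}$, and $\dim\mathcal{H}(\nu)\in\{0,2\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The case $j=1$ of Definition \ref{def-diffuse} shows that the support of $J$ contains two consecutive integers. The statements on equilibrium states then follow from \cite{Raoufi} and Theorem \ref{th-main}, as $\mu^+=\mu^-$ exactly when $m(\beta_c)=0$.

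If $\varphi$ is harmonic, then $r|\varphi|\le\mathcal{L}|\varphi|$ and both sides have the same integral, so $|\varphi|$ is harmonic. Thus $\mathcal{H}(\nu)$ is spanned by probability densities. The injective map $\varphi\mapsto\varphi\nu$ therefore sends it into the span of the one-sided marginals of $\mu^+$ and $\mu^-$. This gives the upper bounds on the dimension.

In case (2), suppose that $\mathcal{H}(\nu)\neq\{0\}$. Then one of the two marginals is absolutely continuous with respect to $\nu$, and by symmetry both are. Their densities are linearly independent harmonic functions.
\end{proof}

\subsection{Examples}

All the interactions in the first three examples are diffuse by Lemma \ref{lem-examples}.

\begin{example}[Arbitrarily close to the inverse square]
Let $n^2J(n)\to\infty$, no matter how slowly. Then $\lambda=\infty$ and the transition is continuous. This includes $J(n)=n^{-2}\log\log n$ for $n\ge3$. In contrast, Dyson \cite{Dyson71} proved that the hierarchical counterpart of this last model has a discontinuous transition.
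\end{example}

\begin{example}[An oscillating amplitude]
Let $J(n)=(2+\sin\log\log n)\,n^{-2}$ for $n\ge3$. Comparison with an integral gives
\[
\frac{H_J(\ell)}{\log\ell}=2+\frac{\sin\log\log\ell-\cos\log\log\ell}{2}+o(1).
\]
Hence $\lambda=2-1/\sqrt2$ and $m(\beta_c)^2=1/\big((4-\sqrt2)\beta_c\big)$. The constant $\lambda$ differs from the lower and upper limits $1$ and $3$ of $n^2J(n)$, and from $\lambda_+=2+1/\sqrt2$. The lower bounds of \cite{ACCN} and \cite{WLCY} are both strict here.
\end{example}

\begin{example}[A jump with almost linear wall energy]
Put $t_1=1/2$, $N_k=\lceil t_k^{-k}\rceil$ and $t_{k+1}=e^{-kN_k}$, and consider the decreasing interaction
\[
J(n)=\frac1{n^2}+\sum_{k\ge1}\frac{t_k}{N_k}\one\{n\le N_k\}.
\]
Then $H_J(N_k)\ge t_kN_k/2\ge N_k^{1-1/k}/2$, so $\lambda_+=\infty$. At $\ell=1/t_{k+1}$, the first $k$ terms of the sum contribute at most $N_k=k^{-1}\log\ell$ to $H_J(\ell)$, and the others contribute at most $2$. Hence $\lambda=1$. The magnetization jumps, and $2\beta_cm(\beta_c)^2=1$, just as for the pure inverse-square chain.
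\end{example}

\begin{example}[The dyadic chain]\label{ex-dyadic}
Let $J(2^k)=2^{-k}\log2$ for $k\ge0$, and $J=0$ elsewhere. Then $\lambda=1$. Theorem \ref{th-sharp} shows that the critical point tends to $1/2$ when the nearest-neighbor coupling is increased to infinity. This interaction is not diffuse.
\end{example}

\section{Concluding Remarks}\label{sec-remarks}

Theorems \ref{th-thouless} and \ref{th-sharp} hold for all interactions, but we have proved Theorem \ref{th-main} only for diffuse ones. We expect it to hold whenever the support of $J$ generates $\Z$. In particular, the question in \cite{WLCY} about equality for the chain of Example \ref{ex-dyadic} remains open. Diffuseness enters at a single point, to find an interaction $D\le J$ of mass $O(1/L)$ that controls distances with constants $(L,w)$, where $w$ does not depend on $L$. Any other way of producing such a $D$ at the scales of Lemma \ref{lem-scale} would extend the theorem.

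The argument gives no rate for the convergence of $m(\beta)$ to $m(\beta_c)$, because Lemma \ref{lem-removal} is not quantitative. We also do not decide which of the two dimensions in Corollary \ref{cor-harmonic}(2) occurs. By its proof, this amounts to deciding whether the critical plus state is absolutely continuous with respect to the conformal measure.

\appendix
\section{Technical Results}

\subsection{Lebowitz's Inequality}

For a finite set $A$ write $x_A=\prod_{i\in A}x_i$. We recall the short proof of the following result.

\begin{lemma}[Lebowitz \cite{Leb}]\label{lem-lebowitz}
Let $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ be expectations on $\{-1,1\}^V$, $V$ finite, with weights $\exp(\sum_Cc_Cx_C)$ and $\exp(\sum_Cc'_Cx_C)$, where $c_C\ge|c'_C|$ for all $C\subset V$. Then, for all $A,B\subset V$,
\[
\langle x_Ax_B\rangle-\langle x_Ax_B\rangle'\ge\big|\langle x_A\rangle\langle x_B\rangle'-\langle x_A\rangle'\langle x_B\rangle\big| .
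\]
\end{lemma}

\begin{proof}
Sample $x$ and $x'$ independently from the two measures and put $y_i=x_ix'_i$. The two differences in the statement are
\[
\mathbb{E}[x_Ax_B(1-y_Ay_B)]\qquad\text{and}\qquad\mathbb{E}[x_Ax_B(y_B-y_A)].
\]
The first plus or minus the second equals $\mathbb{E}[x_Ax_B(1\pm y_B)(1\mp y_A)]$. Given $y$, the configuration $x$ has couplings $c_C+c'_Cy_C\ge0$. So $\mathbb{E}[x_Ax_B\mid y]\ge0$ by the first Griffiths inequality, and both combinations are nonnegative.
\end{proof}

\subsection{Removing a Small Part of the Interaction}

The idea of the next proof is from \cite{Bh}.

\begin{lemma}\label{lem-removal}
Let $K_k\le J$ be interactions with $|J-K_k|\le t_k$, where $t_k>0$ and $t_k\to0$. Then $M(K_k,zt_k)\to M(J)$ for every $z>0$.
\end{lemma}

\begin{proof}
Let $h>0$. In finite volume, the density of the measure with parameters $(K_k,h+2t_k)$ with respect to the one with parameters $(J,h)$ is proportional to
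\[
\exp\Big(2t_k\sum_ix_i-\sum_{i<j}(J-K_k)(j-i)\,x_ix_j\Big).
\]
This function is nondecreasing in every spin. By the FKG inequality, $M(K_k,h+2t_k)\ge M(J,h)\ge M(J)$. For $z>2$ we thus have
\[
M(J)\le M(K_k,zt_k)\le M(J,zt_k)\longrightarrow M(J),
\]
which proves the lemma for these $z$.

By the Lee--Yang theorem \cite{LY}, the zeros $\zeta$ of $Z_V(K,h)$ in the variable $e^{2h}$ lie on the unit circle. Hence $|V|^{-1}\partial_h\log Z_V(K,h)$ is the average of $(e^{2h}+\zeta)/(e^{2h}-\zeta)$ over these zeros. On the half-plane $\operatorname{Re}h>0$, these functions are holomorphic, have positive real part, and are locally bounded uniformly in $V$. They converge to $M(K,h)$ for real $h>0$. By Vitali's theorem, $M(K,\cdot)$ extends holomorphically to the half-plane, with nonnegative real part.

The functions $z\mapsto1/(1+M(K_k,zt_k))$ are therefore holomorphic and bounded by one on $\operatorname{Re}z>0$. They converge to the constant $1/(1+M(J))$ on $(2,\infty)$. By Vitali's theorem again, they converge to it on the whole half-plane.
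\end{proof}

\subsection{The Choice of the Scale}

\begin{lemma}\label{lem-scale}
Let $0<\Lambda<\lambda(J)$. There are arbitrarily large integers $L$ for which some interaction $R\le J$ satisfies \eqref{eq-R}.
\end{lemma}

\begin{proof}
For real $y\ge0$ let $T(y)=\sum_{n>y}J(n)$. This function is nonincreasing, is positive because $\lambda>0$, and satisfies $H_J(\ell)=\int_0^\ell T(y)\,dy$. For $s>0$ put
\[
\Phi(s)=\int_0^\infty(T(y)-s)^+\,dy .
\]
Then $\Phi$ is finite and continuous, and $\Phi(s)\ge H_J(1/s)-1$. Hence $\Phi(s)+\Lambda\log s\to\infty$ as $s\to0$. Given any $0<t_*<\min\{|J|,\Lambda\}$, we can choose a point $t$ at which this function attains its minimum over $(0,t_*]$. Thus
\begin{equation}\label{eq-min}
\Phi(s)-\Phi(t)\ge\Lambda\log(t/s)\qquad\text{for }0<s\le t .
\end{equation}

Let $R(n)=\min\{T(n-1),t\}-\min\{T(n),t\}$. Then $0\le R\le J$, $|R|=t$ and $H_R(\ell)=\int_0^\ell\min\{T(y),t\}\,dy$. Given $\ell>0$, put $s=\min\{T(\ell),t\}$. The integrand is at least $s$ for $y\le\ell$ and at most $s$ for $y>\ell$. Using \eqref{eq-min}, and then minimizing over all $s>0$, we get
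\[
H_R(\ell)=s\ell+\Phi(s)-\Phi(t)\ge s\ell+\Lambda\log\frac ts\ge\Lambda+\Lambda\log\frac{t\ell}{\Lambda}.
\]

Take $L=\lceil\Lambda/t\rceil$, which is at least $\Lambda/t_*$. Then $\Lambda/L\le t\le2\Lambda/L$, and the first and third bounds in \eqref{eq-R} follow. At $\ell=\Lambda/t$ the last display reads $H_R(\ell)\ge t\ell$. This forces $T(y)\ge t$ for all $y<\Lambda/t$. In particular $T(L-1)\ge t\ge\Lambda/L$, which is the second bound.
\end{proof}

\subsection{Diffuse Interactions}

\begin{lemma}\label{lem-examples}
Suppose that there are $n_0\in\N$, $c_0>0$ and a nonincreasing sequence $(J_*(n))_{n\ge n_0}$ with $0\le J_*\le J$ and
\[
\sum_{n\ge L}J_*(n)\ge c_0\min\Big\{\frac1L,\sum_{n\ge L}J(n)\Big\}\qquad\text{for all large }L .
\]
Then $J$ is diffuse. In particular, $J$ is diffuse if it eventually lies between two positive multiples of a nonincreasing sequence, or if $\liminf n^2J(n)>0$.
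\end{lemma}

\begin{proof}
For large $L\ge4n_0$, let $D(n)=J_*(\max\{n,L\})$ for $n\ge n_0$, and $D(n)=0$ otherwise. Then $D\le J$ and $|D|\ge\sum_{n\ge L}J_*(n)$. Moreover $|D|\ge\frac34LJ_*(L)$. For $1\le j\le L/4$,
\[
\sum_n\min\{D(n),D(n+j)\}=\sum_{n\ge n_0}D(n+j)=|D|-jJ_*(L)\ge\tfrac23|D| .
\]
So Definition \ref{def-diffuse} holds with $c=\min\{c_0,2/3\}$. In the two particular cases, take for $J_*$ a small multiple of the nonincreasing sequence, or of $n^{-2}$.
\end{proof}

\end{document}
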